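\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OOO}{\mathcal{O}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A short proof of the algebraic characterization of expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ha\"issinsky and Pilgrim showed that a Thurston map without periodic critical
points can be deformed to an expanding map exactly when its virtual
endomorphism is contracting. We give a short proof, carried out in the
universal cover of the orbifold, which uses only classical geometry and
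topology of the plane.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a self-covering of the torus whose eigenvalues on first homology have
modulus greater than one. Lift it to the plane, and identify two points
whenever their forward orbits stay a bounded distance apart. This relation
descends to the torus, and the map induced on the quotient is conjugate to a
linear expanding map. The construction goes back to Franks \cite{Fr} and Shub
\cite{Sh}. We show here that it adapts to branched coverings of the sphere,
where it yields a short proof of a theorem of Ha\"issinsky and Pilgrim
\cite{HP}.

A {\em Thurston map} is a branched covering $f:S^2\to S^2$ which preserves
orientation, has degree at least two, and whose critical values have finite
forward orbits. The union of these orbits is the {\em postcritical set} $P$.
By a {\em homotopy through Thurston maps relative to $P$} we mean a homotopy
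$f_t$, $t\in[0,1]$, in which every $f_t$ is a Thurston map with postcritical
set $P$ and $f_t|_P$ is independent of $t$.

\head{Expansion.} We use the topological notion of \cite{HP}. Diameters on
$S^2$ are measured in the round metric.

\begin{defn}
A Thurston map $f$ is {\em expanding} if $S^2$ has a finite cover $\UUU_0$ by
connected open sets such that the largest diameter of a component of
$f^{-n}(U)$, $U\in\UUU_0$, tends to zero as $n\to\infty$.
\end{defn}

\head{Algebraic invariants.} If $f$ has no periodic critical points, it
determines a compact orbifold $\OOO$ whose cone points form the set $P$.
Lifting loops under $f$ gives a homomorphism $\phi$ from a subgroup of finite
index in $\pi_1(\OOO)$ onto $\pi_1(\OOO)$. This is Nekrashevych's
{\em virtual endomorphism} \cite{Ne}. It is called {\em contracting} when its
iterates shorten long words at an exponential rate; see Definition
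\ref{defn:contracting}.

\medskip

The result to be proved is \cite[Theorem 1.3]{HP}.

\begin{thm}[Ha\"issinsky--Pilgrim]\label{thm:main}
For a Thurston map $f$ without periodic critical points, the following are
equivalent.
\begin{enumerate}
\item There is a homotopy through Thurston maps relative to $P$ from $f$ to an
expanding map.
\item The virtual endomorphism $\phi$ of $\pi_1(\OOO)$ is contracting.
\end{enumerate}
\end{thm}

The original proof of sufficiency builds two infinite graphs and shows that
they are quasi-isometric. Using their hyperbolicity and earlier theorems on the
dynamics at infinity, it then excludes bad fibers of a semiconjugacy case by
case, with the help of Levy cycles. Maps with $\#P=3$ are handled by Thurston's
characterization of rational maps \cite{DH}. Bartholdi and Dudko
\cite[Theorem A]{BD} later obtained more for maps not doubly covered by a torus
endomorphism: they allow periodic critical points, and they produce an expanded
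metric from the mere absence of Levy cycles. Their construction starts from
geometric structures on the pieces of the canonical decomposition of $f$, so it
depends on Thurston's iteration on Teichm\"uller space.

The proof below has no cases and quotes no theorem of dynamics. Beyond basic
topology, it uses the uniformization of two-dimensional orbifolds, the
\v{S}varc--Milnor lemma, and the theorems of Janiszewski and Moore. Each is
stated where it is needed.

\head{Necessity.} The universal cover of $\OOO$ is the Euclidean or hyperbolic
plane $X$, and the multivalued inverse of $f$ lifts to a map $F:X\to X$.
Contraction of $\phi$ amounts to saying that some iterate of $F$ halves
distances, up to an additive constant. When $f$ is expanding, this follows by
cutting a geodesic into short pieces.

\head{Sufficiency.} Let $d_n(x,y)$ be the distance between the sets
$F^{-n}(x)$ and $F^{-n}(y)$. In analogy with the torus, identify $x$ with $y$
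when $d_n(x,y)$ stays bounded. Three observations replace the analysis of
fibers in \cite{HP}.
\begin{itemize}
\item A class is a nested intersection of continuous images of disks, so it is
a continuum.
\item A point of a class which lies over $P$ is the circumcenter of that class,
so there is at most one such point.
\item Under $F^{-n}$, a class pulls back to pieces of bounded size, while two
given points outside it move far from all the pieces. Hence it cannot separate
these points.
\end{itemize}
By Moore's theorem, the images of the classes in $S^2$ can then be shrunk to
points. The quotient map is expanding by a compactness argument.

\head{Outline.} The map $F$ is constructed in \S 2 and related to $\phi$ in
\S 3. The three observations are proved in \S 4, and the two implications of
Theorem \ref{thm:main} in \S 5 and \S 6. Throughout, $f$ is a Thurston map
without periodic critical points.

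\head{Remark.} The plan of collapsing a decomposition of $S^2$ by Moore's
theorem is taken from \cite{HP}. So is the comparison of $\phi$ with $F$, which
is used in \cite[\S 7]{HP}, with a different metric, for necessity. Bonk and
Meyer \cite[Chapters 13 and 14]{BM} study quotients of Thurston maps in general,
and they obtain expanding quotients of combinatorially expanding maps with an
invariant Jordan curve; the descent to the quotient in \S 6 is of the same
kind. The contribution of the present paper is the direct construction and
analysis of the decomposition in \S 4.

\section{Thurston maps}

\subsection{Orbifolds}

For $y\in S^2$ put $\nu(y)=\lcm\{\deg(f^n,x): n\ge1,\ f^n(x)=y\}$. An orbit
visits each critical point at most once, so $\nu$ is finite. Moreover $\nu>1$
exactly on $P$, and $\nu_1(x):=\nu(f(x))/\deg(f,x)$ is an integer multiple of
$\nu(x)$. Let $\OOO$ and $\OOO_1$ be the orbifolds on $S^2$ with weights $\nu$
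and $\nu_1$. Then $f:\OOO_1\to\OOO$ is an orbifold covering, so the Euler
characteristics satisfy
\[ (\deg f)\,\chi(\OOO)=\chi(\OOO_1)\le\chi(\OOO). \]
Thus $\chi(\OOO)\le 0$.

By uniformization \cite[Appendix E]{Mi}, $\OOO$ therefore has a universal
covering $p:X\to S^2$, where $X$ is the Euclidean or hyperbolic plane and $p$
is the quotient map by a discrete cocompact group $G\cong\pi_1(\OOO)$ of
orientation-preserving isometries. The stabilizer of $x\in X$ is a group of
rotations of order $\nu(p(x))$. We write $d$ for the distance on $X$ and
$B(x,r)$ for closed balls.

\subsection{The lifted inverse}

Since $f:\OOO_1\to\OOO$ is a covering, $p=f\circ p_1$ for a universal covering
$p_1:X\to S^2$ of $\OOO_1$. Its deck group $H\cong\pi_1(\OOO_1)$ has finite
index in $G$. Since $\nu$ divides $\nu_1$ and $X$ is simply connected, $p_1$
lifts through $p$ to a map $F:X\to X$ with $p\circ F=p_1$. Locally $F$ has the
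form $z\mapsto z^k$, where $k$ is a value of $\nu_1/\nu$, so $F$ is continuous
and open. Setting $p_n=p\circ F^n$, we have
\begin{equation}\label{eq:lift}
f^n\circ p_n=p \qquad (n\ge 0).
\end{equation}

\section{Algebraic constructions}

\subsection{The virtual endomorphism}\label{sec:ve}

For $\eta\in H$, the map $F\circ\eta$ is another lift of $p_1$. Hence there is
a unique $\phi(\eta)\in G$ with
\[ F\circ\eta=\phi(\eta)\circ F. \]
The homomorphism $\phi:H\to G$ is the map $\pi_1(\OOO_1)\to\pi_1(\OOO)$ induced
by the identity of $S^2$. In other words, it lifts a loop under $f$ and regards
the result as a loop in $\OOO$. It is thus the virtual endomorphism as defined
in \cite[\S 3.1]{HP}. It is onto, because loops can be moved off the finite set
$f^{-1}(P)$. It also maps the stabilizer of $x$ in $H$ onto the stabilizer of
$F(x)$ in $G$, because both are generated by a small loop about $p_1(x)$.

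Put $H_0=G$ and $H_{n+1}=\phi^{-1}(H_n)$. Then $H_n$ has finite index in $G$,
the homomorphism $\phi^n:H_n\to G$ is onto, and
$F^n\circ\eta=\phi^n(\eta)\circ F^n$ for $\eta\in H_n$. Let $\|\cdot\|$ be the
word length for a finite generating set of $G$.

\begin{defn}\label{defn:contracting}
We call $\phi$ {\em contracting} if $\limsup_{n\to\infty}a_n^{1/n}<1$, where
\[ a_n=\limsup_{\gamma\in H_n,\ \|\gamma\|\to\infty}
\frac{\|\phi^n(\gamma)\|}{\|\gamma\|}. \]
\end{defn}

Other choices of $p_1$ and $F$ change $\phi$ by inner automorphisms of $G$,
which does not affect contraction. Up to these choices, $\OOO$ and $\phi$ are
constant along a homotopy $f_t$ through Thurston maps relative to $P$. Indeed,
the $\deg f$ simple preimages of a point of $S^2-P$ persist under perturbation,
and there is no room for others. So lifts of paths in $S^2-P$ vary continuously
with $t$ inside $S^2-P$. These lifts determine the monodromy of the iterates,
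hence $\nu$, and they determine $\phi$.

\begin{prop}\label{prop:coarse}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is contracting.
\item[(b)] There are $m\ge1$ and $c>0$ such that
$d(F^mx,F^my)\le\frac12 d(x,y)+c$ for all $x,y\in X$.
\item[(c)] There are $C>0$ and $0<\lambda<1$ such that
$d(F^nx,F^ny)\le C\lambda^n d(x,y)+C$ for all $n\ge0$ and $x,y\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $o\in X$ with trivial stabilizer. By the \v{S}varc--Milnor lemma
\cite[Proposition I.8.19]{BH}, the map $\gamma\mapsto\gamma o$ is a
quasi-isometry from $G$ to $X$. Hence, for some $A\geq 1$,
\[ A^{-1}\|\gamma\|\le d(o,\gamma o)\le A\|\gamma\| \qquad (\gamma\in G). \]
Given $n$, choose a compact set $D\ni o$ with $H_nD=X$, and put
$c_n=2\diam(D\cup F^nD)$. If $x\in\eta D$ and $y\in\eta\gamma D$ with
$\eta,\gamma\in H_n$, then
\begin{equation}\label{eq:compare}
|d(x,y)-d(o,\gamma o)|\le c_n,\qquad
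|d(F^nx,F^ny)-d(o,\phi^n(\gamma)o)|\le c_n .
\end{equation}

(a)$\Rightarrow$(b). Choose $m\geq1$ with $a_m<1/(2A^2)$. Then
$d(o,\phi^m(\gamma)o)\le\frac12d(o,\gamma o)$ for all but finitely many
$\gamma\in H_m$, and \eqref{eq:compare} gives (b).

(b)$\Rightarrow$(c). Each $F^r$ is uniformly continuous, being equivariant
under a cocompact group. Subdividing geodesics, we find $L$ with
$d(F^rx,F^ry)\le Ld(x,y)+L$ for $0\le r<m$. For $n=qm+r$, applying (b) $q$
times gives
\[ d(F^nx,F^ny)\le 2^{-q}\bigl(Ld(x,y)+L\bigr)+2c. \]
So (c) holds with $\lambda=2^{-1/m}$.

(c)$\Rightarrow$(a). Taking $x=o$ and $y=\gamma o$ in \eqref{eq:compare}, we
get $a_n\le A^2C\lambda^n$.
\end{proof}

\subsection{The metrics $d_n$}

Let $K_n=\ker\phi^n$.

\begin{lemma}\label{lemma:orbits}
The maps $F^n$ and $p_n$ are open surjections. Their point preimages are the
orbits of $K_n$ and of $H_n$, respectively. If $U\subset S^2$ is open, the
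components of $f^{-n}(U)$ are the images under $p_n$ of the components of
$p^{-1}(U)$.
\end{lemma}

\begin{proof}
The set $F(X)$ is invariant under $\phi(H)=G$, and it meets every $G$-orbit
since $p\circ F$ is onto. So $F$ is onto.

If $Fx=Fy$, then $p_1x=p_1y$, so $y=\eta x$ with $\eta\in H$, and $\phi(\eta)$
fixes $Fx$. Pick $\eta'\in H$ fixing $x$ with $\phi(\eta')=\phi(\eta)$. Then
$y=\eta\eta'^{-1}x\in K_1x$. If $F^{n+1}x=F^{n+1}y$, induction gives
$Fy=\kappa Fx$ with $\kappa\in K_n$. Write $\kappa=\phi(\eta)$ with
$\eta\in K_{n+1}$. Then $Fy=F(\eta x)$, so $y\in K_1\eta x\subset K_{n+1}x$.
Similarly, if $p_nx=p_ny$, then $F^ny=F^n(\eta x)$ for some $\eta\in H_n$, so
$y\in H_nx$. Conversely, equivariance shows that $F^n$ and $p_n$ are constant
on these orbits.

Finally, $p_n^{-1}(f^{-n}(U))=p^{-1}(U)$ by \eqref{eq:lift}. The components of
this set are permuted by $H_n$. Their images under $p_n$ are therefore open,
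connected, and pairwise equal or disjoint, and they cover $f^{-n}(U)$.
\end{proof}

Thus $F^n$ induces a homeomorphism $X/K_n\to X$. It carries the quotient metric
to the metric
\[ d_n(x,y)=\min\{d(\tilde x,\tilde y): F^n\tilde x=x,\ F^n\tilde y=y\}, \]
which therefore defines the usual topology of $X$. Note that $d_0=d$. Each
$d_n$ is $G$-invariant because $\phi^n$ is onto. Its closed balls are
\[ B_n(x,r)=F^n(B(\tilde x,r))\qquad\text{for any }\tilde x\in F^{-n}(x). \]
In particular they are continua (compact and connected), and
\begin{equation}\label{eq:balls}
F(B_n(x,r))=B_{n+1}(Fx,r).
\end{equation}

\section{Dynamical consequences of contraction}

In this section $\phi$ is contracting. Proposition \ref{prop:coarse}(c),
applied to $F^{n-k}$ and a pair of points realizing $d_n(x,y)$, gives
\begin{equation}\label{eq:key}
d_k(x,y)\le C\lambda^{n-k}d_n(x,y)+C\qquad(0\le k\le n).
\end{equation}
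Define an equivalence relation on $X$ by
\[ x\sim y\iff \sup_n d_n(x,y)<\infty, \]
and let $[x]$ be the class of $x$. Since $\gamma[x]=[\gamma x]$ for
$\gamma\in G$, the sets $p([x])$ partition $S^2$. We call them {\em fibers}.

\begin{thm}\label{thm:fibers}
The relation of lying in the same fiber is closed in $S^2\times S^2$. Each
fiber is a continuum, is mapped by $f$ onto a fiber, contains at most one point
of $P$, and has connected complement.
\end{thm}

We begin with two lemmas.

\begin{lemma}\label{lemma:limit}
Suppose that $n_j\to\infty$, that $x_j\to x$, and that $d_{n_j}(x_j,y_j)$ is
bounded. Then $(y_j)$ is bounded in $(X,d)$, and each of its accumulation
points $y$ satisfies $d_k(x,y)\le C$ for all $k$. In particular $x\sim y$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $\limsup_j d_k(x_j,y_j)\le C$ for each $k$. Take $k=0$ for
the first claim, and use the continuity of $d_k$ for the second.
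\end{proof}

Applying this to constant sequences, we see that if $d_n(x,y)$ is bounded along
a subsequence, then $d_n(x,y)\le C$ for all $n$.

\begin{lemma}\label{lemma:classes}
The class $[x]$ is a continuum contained in $B(x,C)$, and $F([x])=[Fx]$.
\end{lemma}

\begin{proof}
By the preceding remark, $[x]\subset B(x,C)$, and $[x]$ is the intersection of
the balls $B_n(x,2C)$ over any infinite set of $n$. Choose $m\geq 1$ with
$C\lambda^m\le\frac12$. By \eqref{eq:key}, the continua $B_{jm}(x,2C)$ decrease
with $j$, so their intersection $[x]$ is a continuum. Continuous maps commute
with decreasing intersections of compact sets, so \eqref{eq:balls} gives
\[ F([x])=\bigcap_j B_{jm+1}(Fx,2C)=[Fx]. \qedhere \]
\end{proof}

We also need the following case of Janiszewski's theorem
\cite[Chapter V]{New}: {\em if finitely many compact subsets of a $2$-sphere
are pairwise disjoint, and none of them meets or separates two given points,
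then their union does not separate these points.}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Fibers are continua by Lemma \ref{lemma:classes}. Since $F$ is onto, each fiber
has the form $p([Fx])=p_1([x])$, and $f$ maps this set onto $p([x])$.

Suppose $u_j\to u$ and $v_j\to v$, where $u_j$ and $v_j$ share a fiber. Lift
them to points $x_j\sim y_j$ with $x_j$ in a fixed compact set. As
$d_j(x_j,y_j)\le C$, Lemma \ref{lemma:limit} yields subsequential limits
$x\sim y$ lying over $u$ and $v$. So the relation is closed.

\head{At most one postcritical point.} The compact set $[x]$ lies in a unique
closed ball of smallest radius \cite[Proposition II.2.7]{BH}. If $a\in[x]$ lies
over $P$, then $G$ contains a nontrivial rotation about $a$. This rotation
preserves $[a]=[x]$, so it fixes the center of that ball. Hence $a$ is the
center, and there is at most one such $a$.

\head{No fiber separates.} Let $E=p([x])$, and let $p(a),p(b)\notin E$. We claim
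that for large $n$,
\begin{equation}\label{eq:far}
d_n(a,\gamma x)>C\quad\text{and}\quad d_n(b,\gamma x)>C
\qquad\text{for all }\gamma\in G.
\end{equation}
Otherwise Lemma \ref{lemma:limit} would make $a$ or $b$ equivalent to a point
of the closed set $Gx$, so $p(a)$ or $p(b)$ would lie in $E$.

Fix such an $n$, and let $Q=F^{-n}(Gx)=p_n^{-1}(p(x))$. By Lemma
\ref{lemma:orbits} this is a single $H_n$-orbit. A point $y$ satisfies
$p_n(y)\in E$ exactly when $[F^ny]=F^n([y])$ meets $Gx$, that is, when $[y]$
meets $Q$. Therefore
\[ p_n^{-1}(E)=\bigcup_{z\in Q}[z]. \]
The classes on the right are pairwise equal or disjoint, and they form a
locally finite family because $[z]\subset B(z,C)$.

Choose $\tilde a\in F^{-n}(a)$ and $\tilde b\in F^{-n}(b)$. For each $z\in Q$,
both points lie in the connected set $X-B(z,C)$, by \eqref{eq:far}. So $[z]$
does not separate them. Only finitely many of these classes meet the geodesic
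segment from $\tilde a$ to $\tilde b$. The others, together with $\infty$, form
a compact subset of the sphere $X\cup\{\infty\}$ which misses the segment. By
Janiszewski's theorem, $\tilde a$ and $\tilde b$ lie in one component of
$X-p_n^{-1}(E)$. Its image under $p_n$ is a connected subset of $S^2-E$
containing $p(a)$ and $p(b)$.
\end{proof}

\section{Proof of necessity}

By the homotopy invariance noted in \S\ref{sec:ve}, we may assume that $f$
itself is expanding, with respect to a cover $\UUU_0$. As $p$ is uniformly
continuous, there is $\delta>0$ such that $p$ maps every ball $B(x,\delta)$
into a member of $\UUU_0$. Projecting sufficiently small open balls of $X$, we
also obtain a finite open cover $\YYY$ of $S^2$ such that all components of
$p^{-1}(Y)$, $Y\in\YYY$, have diameter at most $\delta/2$. Choose $m\geq1$ so
that every component of $f^{-m}(U)$, $U\in\UUU_0$, lies in a member of $\YYY$.

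By \eqref{eq:lift}, the connected set $p_m(B(x,\delta))$ lies in such a
component. So $F^m(B(x,\delta))$ is a connected subset of some $p^{-1}(Y)$, and
its diameter is at most $\delta/2$. Cutting the geodesic from $x$ to $y$ into
at most $d(x,y)/\delta+1$ pieces of length at most $\delta$, we obtain
\[ d(F^mx,F^my)\le\tfrac12 d(x,y)+\tfrac12\delta. \]
By Proposition \ref{prop:coarse}, $\phi$ is contracting. \qed

\section{Proof of sufficiency}

We use Moore's theorem in the following form
\cite[Theorems 25.1 and 13.4]{Da}; see also \cite[Theorem 2.12]{PM}.

\begin{thm}[Moore]
Consider a closed equivalence relation on $S^2$ with at least two classes, each
of which is connected and has connected complement. There is a homotopy
$h_t:S^2\to S^2$, $t\in[0,1]$, such that $h_0=\id$, the map $h_t$ is a
homeomorphism for $t<1$, and $h_1$ is a surjection whose point preimages are
the classes.
\end{thm}

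Assume that $\phi$ is contracting. By Theorem \ref{thm:fibers}, Moore's theorem
applies to the partition into fibers; there are at least two fibers because
$\#P\ge2$. Moreover $h_t|_P$ is injective for every $t$, including $t=1$. A
motion of finitely many distinct points extends to an isotopy of $S^2$, so
there are homeomorphisms $k_t$, $t\in[0,1]$, depending continuously on $t$, with
$k_0=\id$ and $k_t|_P=h_t|_P$. Replacing $h_t$ by $k_t^{-1}\circ h_t$, we may
assume that every $h_t$ fixes $P$ pointwise.

Put $h=h_1$. This is a closed surjection with connected point preimages, so the
preimage under $h$ of any connected set is connected. Since $f$ maps fibers to
fibers, the equations
\[ f_t\circ h_t=h_t\circ f\qquad(0\le t\le1) \]
define maps $f_t:S^2\to S^2$. They form a homotopy, because
$(t,x)\mapsto(t,h_t(x))$ is a quotient map of $[0,1]\times S^2$ onto itself.
All of them agree with $f_0=f$ on $P$. For $t<1$ the map $f_t$ is conjugate to
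$f$, and is a Thurston map with postcritical set $P$. It remains to examine
$g=f_1$.

\head{$g$ is a Thurston map with postcritical set $P$.} Let $V\subset S^2-P$ be
an open round disk. The open set $U=h^{-1}(V)$ misses $P$. It is connected and
has connected complement, so it is simply connected. Hence $f^{-1}(U)$ has
$\deg f$ components $U_i$, each mapped homeomorphically onto $U$. Since
$f^{-1}(U)=h^{-1}(g^{-1}(V))$ and fibers are connected, each $U_i$ is a union
of fibers. So the sets $h(U_i)$ are open and disjoint, with union $g^{-1}(V)$.
The homeomorphism $f:U_i\to U$ maps fibers onto fibers, so it descends to a
homeomorphism $g:h(U_i)\to V$. Thus $g$ is a covering of degree $\deg f$ over
$S^2-P$.

If $y\in P$, then $g^{-1}(y)=h(f^{-1}(y))$, again because $f$ maps fibers
{\em onto} fibers. This set is finite, so $g$ is a branched covering with
critical values in $P$. It preserves orientation since it is homotopic to $f$.
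The same formula shows that a critical value of $f$ has fewer than $\deg f$
preimages under $g$, and so is a critical value of $g$. As $g=f$ on $P$, the
postcritical set of $g$ is $P$.

\head{$g$ is expanding.} Put $\pi=h\circ p:X\to S^2$ and $L=2C+2$. For
$v\in S^2$, the set $\pi^{-1}(v)$ is the union of the $G$-translates of one
class. The distinct translates are disjoint compact sets which form a locally
finite family and are permuted transitively by isometries. So they are more
than $2\varepsilon$ apart, for some $0<\varepsilon\le1$. The open
$\varepsilon$-neighborhood $N$ of their union is then $G$-invariant, and its
components have diameter at most $L$. The open set $p(N)$ contains $h^{-1}(v)$,
so by compactness it contains $h^{-1}(V)$ for some open disk $V\ni v$. Then
$\pi^{-1}(V)\subset N$. Let $\UUU_0$ be a finite cover of $S^2$ by such disks.

Let $W$ be a component of $g^{-n}(V)$, where $V\in\UUU_0$. Then $h^{-1}(W)$ is
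a connected subset of $f^{-n}(h^{-1}(V))$. By Lemma \ref{lemma:orbits}, it lies
in $p_n(\widetilde U)$ for some component $\widetilde U$ of $\pi^{-1}(V)$. Thus
$W\subset\pi(F^n(\widetilde U))$ with $\diam\widetilde U\le L$, and any two
points of $W$ have the form $\pi(x),\pi(y)$ with $d_n(x,y)\le L$.

If the largest diameter of these components did not tend to zero, there would
be $n_j\to\infty$ and points $x_j,y_j$ with $d_{n_j}(x_j,y_j)\le L$ such that
$\pi(x_j)$ and $\pi(y_j)$ stay a definite distance apart. After translating
each pair by an element of $G$ and passing to a subsequence, we may assume that
$x_j\to x$. By Lemma \ref{lemma:limit}, a subsequence of $(y_j)$ converges to a
point $y\sim x$. Then $\pi(x)=\pi(y)$, a contradiction. So $g$ is expanding,
and Theorem \ref{thm:main} is proved. \qed

\end{document}
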